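# High-energy asymptotics of exponentially small Lyapunov exponents for smooth Gaussian potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Schrödinger operator on the line with a smooth stationary Gaussian potential of fixed strength, whose spectral density $S$ decreases regularly with the frequency. We determine the asymptotics of the logarithm of the Lyapunov exponent $\gamma(E)$ as $E\to\infty$, with no exceptional set of energies. When $-\log S$ is asymptotically concave, the Born approximation gives the correct exponent. When $-\log S$ grows superlinearly, in the sense of a doubling condition, it does not, and backscattering is governed by the complex turning points of rare fluctuations. For the covariance $e^{-x^2/2}$ we find $\log\gamma(E)\sim-\sqrt{12E\log E}$, instead of the Born value $-2E$. If the support of $S$ is $[-K,K]$, the Born approximation vanishes and we find $\log\gamma(E)\sim-(3/K)\sqrt E\log E$.

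## 1. Introduction

Waves in one-dimensional disordered media, such as electrons in wires, light in layered materials or cold atoms in optical potentials, are commonly described by the equation
$$-u''+V(x)u=k^2u,\qquad x\in\mathbb R,\tag{1.1}$$
where $V$ is a stationary random process. The basic quantity is the Lyapunov exponent $\gamma(E)$ at energy $E=k^2$, whose inverse is the localization length. See e.g. [LGP], [IK], [Bi].

Let $V$ be centered, with covariance $\mathbb E\,V(x)V(0)=\int e^{i\xi x}S(\xi)\,d\xi$. The standard prediction for weak disorder or high energy is the Born formula [LGP]
$$\gamma(k^2)\simeq\frac{\pi S(2k)}{4k^2}.\tag{1.2}$$
Expansions of this kind have been justified for Markov noise [APW]. For a smooth potential the right side of (1.2) is smaller than any power of $k$, and nothing ensures that the neglected terms are smaller still. If $S$ has compact support, it even vanishes for large $k$. The next orders in the coupling constant have been computed in [Te], [GK], [Lu], and they in turn vanish above a finite energy. They do not tell how $\gamma(E)$ decays for a fixed potential as $E\to\infty$.

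The rigorous results on this question are one-sided or qualitative. Adiabatic invariants give upper bounds on $\gamma$ at high energy, in terms of the smoothness of $V$ [DF], and exponential estimates for bounded analytic $V$ [BCF]. Positivity of $\gamma$ almost everywhere is known for several classes of random potentials that are determined by their past [KKS], but without a quantitative bound. On the physical side, it is argued in [BFM] that the Born and WKB approximations have different ranges of validity for smooth disorder, and that in the WKB range backscattering occurs near random complex turning points. To our knowledge, the order of magnitude of $\log\gamma(E)$ has not been established for any analytic Gaussian potential with a spectral density, including the standard one with Gaussian covariance.

Our aim is to determine it, with the sharp constant. We describe the result informally here; the precise statement is Theorem 6.1. For a Gaussian potential with regularly decreasing spectral density, we prove that
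$$\log\gamma(k^2)\sim-\Gamma(k),\qquad \Gamma(k)=\inf_{0<\xi\le2k}\ \frac{2k}{\xi}\,\log\frac{k^3}{S(\xi)}.\tag{1.3}$$

The formula has the following heuristic meaning. A local fluctuation $\alpha\cos\xi x$ has probability about $\exp(-\alpha^2/S(\xi))$. Its turning points lie at the height $y$ given by $\alpha e^{\xi y}\simeq k^2$, so it reflects with probability $e^{-4ky}\simeq(\alpha^2/k^4)^{2k/\xi}$. The product is largest for $\alpha^2$ roughly equal to $kS(\xi)$, and optimizing in $\xi$ gives (1.3). The choice $\xi=2k$ reproduces the Born exponent. For rapidly decreasing $S$, much smaller frequencies win. Fluctuations of typical size would give $k^4$ in place of $k^3$, and hence a wrong constant.

The proof has three steps. First, we define approximate right-moving waves by integrating the Riccati equation downward from the complex plane, in the dissipative direction of the complex WKB method [Fe], [JKP].

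Second, we show that the logarithms of the transmission probabilities of adjacent intervals add up in the mean, with an error quadratic in the defect of these waves. Exact additivity under a uniformly distributed phase is classical [ATAF], [AB]. Our potentials need not have any Markov property or mixing rate. We obtain the averaging by moving one Gaussian coordinate into the complex plane, a device familiar from Lloyd's model [Ll].

Third, we bound from below the reflection by a suitable fluctuation. We use a complex potential with frequencies of one sign, whose Born series is triangular as in [Ga] and, for our choice, has no cancellations. Function theory then carries the bound over to real random potentials.

The hypotheses are given in the next Section. Section 3 contains the complex WKB analysis, and Section 4 the decomposition of the Lyapunov exponent into local contributions. Rare fluctuations are studied in Section 5. The main result and explicit examples are in Section 6. The remaining proofs are gathered in the last Section.

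## 2. Hypotheses on the potential

Let $V$ be a real centered stationary Gaussian process with spectral density $S$, and set $w=-\log S\in(-\infty,+\infty]$. We always assume:

**(H0)** $S$ is even, bounded, non-increasing on $[0,\infty)$ and not almost everywhere zero. Moreover $S(\xi)=O(|\xi|^{-N})$ for every $N$.

We further assume one of the following two conditions.

**(H1)** $S>0$, and $w$ is equivalent at $+\infty$ to a concave function.

**(H2)** There exists $\theta>2$ such that $w(2\xi)\ge\theta\,w(\xi)$ for all large $\xi$.

If $w(\xi)\sim a\xi^p$, then (H1) holds for $0<p\le1$ and (H2) holds for $p>1$. Compactly supported densities satisfy (H2).

The Lyapunov exponent is
$$\gamma(k^2)=\lim_{x\to\infty}x^{-1}\,\mathbb E\log\|T(x)\|,$$
where $T(x)$ is the transfer matrix of (1.1) over $[0,x]$.

Throughout, $\eta\in(0,1/100)$ is small and fixed, $\delta=\eta^2$, and $k$ is large in terms of $\eta$. The constants $c,C>0$ may depend on $S$ and $\eta$. Numbered constants $c_0,C_1,\dots$ do not depend on $\eta$.

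For large $t$ we put
$$y(t)=\inf_{\xi>0}\frac{t+w(\xi)}{2\xi},\qquad y_k=y(3\log k).$$

**Lemma 2.1.** *Under either hypothesis, $\log k=o(\Gamma(k))$ and $\Gamma(k)=O(k\log k)$.*

1. *Under (H1), $\Gamma(k)\sim w(2k)=O(k)$. For large $\Lambda$,*
$$w(\xi)\ge(1-\eta)\,\xi\,w(\Lambda)/\Lambda-C,\qquad0\le\xi\le\Lambda.\tag{2.1}$$
2. *Under (H2), $y_k\to\infty$, $\Gamma(k)=4ky_k$, and $y(3.2\log k)-1\ge(1+c_0)y_k$. There exists $\xi_*\in[c,\log k]$ such that $w(\xi_*)\le C\log k$ and*
$$2\xi_*y_k\le3\log k+w(\xi_*)\le2(1+\eta)\xi_*y_k.\tag{2.2}$$

Lemma 2.1 is proven in Section 7.1.

Under (H2), $V$ is almost surely entire. Since $S(\xi)e^{2|\xi|y(t)}\le e^t$, we have
$$\mathbb E|V(z)|^2\le\int e^{2|\xi\operatorname{Im}z|}S(\xi)\,d\xi\le2e^t\qquad\text{if }|\operatorname{Im}z|\le y(t)-\tfrac12.\tag{2.3}$$

**Lemma 2.2.** *Let $Z$ be a centered Gaussian entire function, and $R$ a rectangle or segment with sides at most $k^{20}$. If $\mathbb E|Z|^2\le\sigma^2$ within distance $1/k$ of $R$, then*
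$$\mathbb P\big(\sup\nolimits_R|Z|>s\big)\le k^Ce^{-s^2/4\sigma^2}.$$

*Proof.* The function $\exp(|Z|^2/4\sigma^2)$ is subharmonic, and its expectation is at most $\sqrt2$ near $R$. Apply the submean inequality on discs of radius $1/k$, and then Markov's inequality. ∎

We also use the Cameron–Martin formula [Bo]. For a real function $h(x)=\int e^{i\xi x}\tilde h(\xi)\,d\xi$, let $\|h\|_S^2=\int|\tilde h|^2/S$. If this is finite, the law of $V+h$ has a density with respect to that of $V$, with second moment $e^{\|h\|_S^2}$. Hence, for every event $\mathcal E$,
$$\mathbb P(V\in\mathcal E)\ge e^{-\|h\|_S^2}\,\mathbb P(V+h\in\mathcal E)^2.\tag{2.4}$$
If $\|h\|_S=1$, then $V=V^\perp+gh$, where $g$ is a standard normal variable independent of $V^\perp$. Both facts apply as well to the part of $V$ with frequencies in a symmetric set containing the support of $\tilde h$.

## 3. Complex WKB analysis

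### 3.1. Approximate right-moving waves

Let $q$ be entire, $x\in\mathbb R$ and $D>0$. We solve
$$\mu'=q-k^2-\mu^2\tag{3.1}$$
along the segment from $x+iD$ to $x$, starting from the value $ik$. We denote the final value by $m(x)$ and call it the *frame of height $D$*. We set
$$\rho_D=k^2e^{-2(1-\delta)kD}.$$

**Lemma 3.1.** *Assume $|q|\le\delta k^2$ on $[x,x+iD]$.*

1. *A solution of (3.1) which lies in the disc $|\mu-ik|\le\delta k$ at $x+iD$ stays there down to $x$, and satisfies $|\mu(x)-m(x)|\le\rho_D$. In particular $|m(x)-ik|\le\delta k$.*
2. *The defect $\Delta=m'+m^2+k^2-q$ satisfies $|\Delta(x)|\le\rho_D$.*

*Moreover, $m(x)$ is holomorphic in any parameter on which $q$ depends holomorphically.*

*Proof.* Write $\mu(x+iD-is)=ik+\nu(s)$. Then $\dot\nu=-2k\nu+i\nu^2-iq$, and this field points inward on the circle $|\nu|=\delta k$. The difference of two solutions obeys $(\mu_1-\mu_2)'=-(\mu_1+\mu_2)(\mu_1-\mu_2)$. Since $\operatorname{Im}\mu_j\ge(1-\delta)k$, this gives (1).

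Let $\mu(z;x)$ be the solution equal to $ik$ at $x+iD$, so that $m(x)=\mu(x;x)$. Then $\Delta(x)$ is the value at $z=x$ of $\partial_x\mu(z;x)$. This function solves $f'=-2\mu f$ and equals $-q(x+iD)$ at $z=x+iD$, whence (2). The last statement is standard. ∎

We define $m^-(x)$ in the same way, starting from $-ik$ at $x-iD$. If $q$ is real on $\mathbb R$, then $m^-=\bar m$.

### 3.2. Reflection coefficients

For a real potential $V$, the flow of
$$n'=V-k^2-n^2\tag{3.2}$$
acts on the upper half-plane $\mathbb C_+$ by isometries of the metric $|dn|/\operatorname{Im}n$. Suppose frames $m_a,m_b\in\mathbb C_+$ are attached to two points $a<b$, and let $n$ solve (3.2) with $n(b)=m_b$. Let $d(a,b)$ be the hyperbolic distance from $n(a)$ to $m_a$. We define the reflection coefficient and the attenuation by
$$r(a,b)=\left|\frac{n(a)-m_a}{n(a)-\bar m_a}\right|=\tanh\frac d2,\qquad A(a,b)=-\log(1-r^2)=2\log\cosh\frac d2 .$$
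Both $d$ and $r$ satisfy the triangle inequality. Also, $A$ is a $1$-Lipschitz function of $d$, and $r^2\le A\le\min(d,d^2)$.

If $m(x)$ is any $C^1$ path in $\mathbb C_+$ from $m_a$ to $m_b$, transporting it to $a$ by the flow gives
$$d(a,b)\le\int_a^b\frac{|m'+m^2+k^2-V|}{\operatorname{Im}m}\,dx.\tag{3.3}$$
In particular, if both frames are within $k/2$ of $ik$, then
$$d(a,b)\le2+k^{-1}\int_a^b|V|.\tag{3.4}$$
If both frames equal $ik$, then $d(0,x)=2\log\|T(x)\|$ for the norm $(k^2|u|^2+|u'|^2)^{1/2}$. With these frames, therefore,
$$\gamma(k^2)=\lim_{x\to\infty}\mathbb E\,A(0,x)/2x.\tag{3.5}$$

### 3.3. Absorbing potentials

From now on $\ell=k^{10}$. We also fix $D$ and $\rho$, depending on $k$, such that
$$0<D\le k,\qquad\rho\ge\rho_D,\qquad\rho=O(k^{-N})\ \text{ for every }N.\tag{3.6}$$
Note that $\rho\ge e^{-2k^2}$. A weak absorption over a length $\ell$ makes the boundary condition irrelevant:

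**Lemma 3.2.** *Let $J=[x,x+\ell]$ and $V=q+W$. Assume that $q$ is entire with $|q|\le\delta k^2$ on $J+i[0,D]$, that $W$ is real with $\|W\|_{L^2(J)}\le\rho$, and that $\operatorname{Im}V\le-ck^{-5}$ on $J$. Then every solution $n:J\to\mathbb C_+$ of (3.2) satisfies $|n(x)-m(x)|\le k^C\rho$.*

Lemma 3.2 is proven in Section 7.2.

## 4. Decomposition of the Lyapunov exponent

Fix $\kappa\in[1,\infty]$, the value $\infty$ being allowed under (H2) only. We write
$$V=V_0+U+W,$$
where the three independent terms carry the frequencies $|\xi|\le1/\ell$, $1/\ell<|\xi|\le\kappa$ and $|\xi|>\kappa$. The function $q=V_0+U$ is entire.

Let $R(x)=\{|\operatorname{Re}z-x|\le\ell,\ |\operatorname{Im}z|\le D\}$.

**Definition 4.1.** A point $x$ is *quiet* if
$$\sup\nolimits_{R(x)}|U|\le\delta k^2/2\qquad\text{and}\qquad\int_{x-\ell}^{x+\ell}W^2\le\rho^2 .$$
If $x$ is quiet and $\sup_{R(x)}|V_0|\le\delta k^2/2$, we attach to $x$ the frame of height $D$ built from $q$. Otherwise we attach the frame $ik$.

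Quietness does not depend on $V_0$. By Lemma 2.2, the condition on $V_0$ fails with probability at most $e^{-ck^4}$. We write $\mathbb E_0$ for the expectation over $V_0$.

**Lemma 4.1.** *Fix $U$ and $W$. Let $x$ be quiet, $a\le x-\ell$ and $b\ge x+\ell$. Use the frame $ik$ at $a$, the frame of Definition 4.1 at $x$, and either of these choices at $b$. Then*
$$\Big|\mathbb E_0\big[A(a,b)-A(a,x)-A(x,b)\big]\Big|\le k^C\rho^2+e^{-k^3}\int_x^b(1+|U+W|).$$

We prove this Lemma in Section 7.3. The error is quadratic in $\rho$ and uniform in $a$, which is what the next result requires.

**Proposition 4.1.** *Let $\pi_0$ be the probability that $0$ is not quiet. Then*
$$\gamma(k^2)\le k^C\big(\rho^2+\pi_0^{1/2}\big).\tag{4.1}$$
*For $\ell\le L\le e^{k^2}$,*
$$2L\,\gamma(k^2)\ge\mathbb E\big[\mathbf 1_{\{0\text{ and }L\text{ quiet}\}}A(0,L)\big]-k^C\rho^2.\tag{4.2}$$

*Proof.* Let $x_1<\dots<x_s$ be the quiet points of $L\mathbb Z\cap(0,NL)$. Put $x_0=0$ and $x_{s+1}=NL$, with the frame $ik$ at these two points. Apply Lemma 4.1 to the triples $(0,x_j,x_{j+1})$, sum over $j$, and average over $U$ and $W$. As $Le^{-k^3}\le\rho^2$, we get
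$$\Big|\mathbb E\,A(0,NL)-\mathbb E\sum_{j=0}^sA(x_j,x_{j+1})\Big|\le Nk^C\rho^2.$$
All the terms of the sum are non-negative. Keeping only the interior intervals of length $L$ and using (3.5), we obtain (4.2).

For (4.1), take $L=\ell$. Call a cell $[j\ell,(j+1)\ell]$ good if it is neither the first nor the last one, and both its endpoints are quiet and satisfy the condition on $V_0$. A good cell is one of the intervals of the sum. By (3.3) and Lemma 3.1 it has $d\le2k^{-1}\int|\Delta-W|\le k^C\rho$, so it contributes at most $k^C\rho^2$.

Every other interval is a union of cells that are not good. By (3.4), its attenuation is at most the sum of $2+k^{-1}\int|V|$ over these cells. By the Cauchy–Schwarz inequality, each interior cell contributes in this way at most $k^C(\pi_0+e^{-ck^4})^{1/2}$ in the mean. Let $N\to\infty$. ∎

## 5. Reflection by a rare fluctuation

In this Section we assume (H2) and choose
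$$\kappa=\infty,\qquad D=y(3.2\log k)-1,\qquad\rho=\rho_D.$$
By Lemma 2.1, for $\eta$ small enough,
$$\rho^2\le e^{-(1+c_0/2)\Gamma}.\tag{5.1}$$
Thus the frames at quiet points are much more accurate than the effect we want to detect.

### 5.1. The reflection amplitude

Let $D_-=(1-\eta)y_k$, $X=k^{1/4}$ and $Q=\{|\operatorname{Re}z|\le X,\ |\operatorname{Im}z|\le D\}$. Let $Q'$ be the set of points of $Q$ with $|\operatorname{Im}z|\le D_-$ or $|\operatorname{Re}z|=X$. For entire $q$ we set
$$\|q\|_*=\max\Big(k^{-3/4}\sup_{[-X,X]}|q|,\ (\delta k^2)^{-1}\sup_{Q'}|q|\Big).$$
If $\|q\|_*<1$, the frames $m(\pm X)$ of height $D$ are defined. Let $u$ solve $u''=(q-k^2)u$ with $u(X)=1$ and $u'(X)=m(X)$, and put
$$F(q)=u'(-X)-m(-X)\,u(-X).$$
This function is holomorphic along complex lines in the ball $\|q\|_*<1$. Since $\int_{-X}^X|q|\le2k$, Gronwall's Lemma gives $|u|+|u'|/k\le C$ on $[-X,X]$. For real $q$ it follows that
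$$r(-X,X)\ge c\,|F(q)|/k.\tag{5.2}$$

We now choose the fluctuation. With $\xi_*$ as in Lemma 2.1, let
$$n_*=\Big\lceil\frac{2k}{(1-\eta)\xi_*}\Big\rceil,\qquad\alpha=\big(kS(\xi_*)\big)^{1/2}.$$
Fix a smooth, even, positive definite probability density supported in $[-1,1]$. Let $\chi$ be the probability density obtained by dilating it to half-width $\eta\xi_*$ and centering it at $2k/n_*$. Its support lies in $[\xi_*/2,\xi_*]$. Define
$$h(z)=\alpha\int\chi(\xi)e^{-i\xi z}\,d\xi=h_1(z)+ih_2(z),$$
where $h_1$ and $h_2$ are entire and real on $\mathbb R$. For every $N$, integration by parts shows that each of these three functions is bounded by
$$C_N\,\alpha\,e^{\xi_*|\operatorname{Im}z|}(1+|z|)^{-N}.\tag{5.3}$$

By (2.2), $\alpha e^{\xi_*y_k}\le k^2$ and $\xi_*y_k\ge\log k$, so that $\alpha e^{\xi_*D_-}\le k^{2-\eta}$. Moreover, $2\xi_*D\le3.2\log k+w(\xi_*)\le C\log k$. Hence, in the region $|\operatorname{Re}z|\ge X$, $|\operatorname{Im}z|\le D$, the three functions are $O((k|z|)^{-N})$ for every $N$. Using also $\alpha\le C\sqrt k$ and the monotonicity of $S$, we get
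$$\|h_j\|_*\to0,\qquad\|h_j\|_S^2\le Ck,\qquad j=1,2.\tag{5.4}$$

**Lemma 5.1.** *Let $M=e^{-(1-2\eta)\Gamma/2}$.*

1. *If $\|q\|_*<1$, then $|F(q)|\le M$.*
2. *We have $|F(h)|\ge e^{-(1+3\eta)\Gamma/2}$.*

The random background is much too large to be treated as a perturbation of this exponentially small amplitude. However, the two bounds of Lemma 5.1 almost match, and this suffices because of the following result.

**Lemma 5.2.** *Let $h^*$ be a deterministic entire function with $\|h^*\|_*\le1/2$ and $|F(h^*)|\ge Me^{-B}$, where $1\le B\le k^2$. Then, with probability at least $c_1$,*
$$\|V\|_*\le1/4\qquad\text{and}\qquad|F(h^*+V)|\ge Me^{-C_1B}.$$

These Lemmas are proven in Sections 7.4 and 7.5.

### 5.2. Probability of a large reflection

**Proposition 5.1.** *For $\eta$ small enough, the following holds with probability at least $e^{-Ck}$: the points $\pm2\ell$ are quiet and*
$$A(-2\ell,2\ell)\ge e^{-(1+C_2\eta)\Gamma}.$$

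*Proof.* The function $\zeta\mapsto F(h_1+\zeta h_2)$ is holomorphic and bounded by $M$ for $|\zeta|<2$. At $\zeta=i$ its modulus is at least $Me^{-3\eta\Gamma}$. By the two-constants theorem in this disc slit along $[-1,1]$, there exists $\zeta\in[-1,1]$ such that the real function $h^*=h_1+\zeta h_2$ satisfies $|F(h^*)|\ge Me^{-C_3\eta\Gamma}$.

By (2.3) and Lemma 2.2, with probability tending to one, $|U|$ and $|V_0|$ are at most $k^{1.7}$ on $\{|\operatorname{Re}z|\le3\ell,\ |\operatorname{Im}z|\le D\}$. Intersect this event with that of Lemma 5.2. The result has probability at least $c_1/2$. On it, consider the potential $V_0+(U+h^*)$.

For this potential the points $\pm2\ell$ are quiet. Frames of height $D$ exist all along $[-2\ell,-X]$ and $[X,2\ell]$, so by (3.3) these two intervals have reflection coefficients at most $k^C\rho$. By (5.2) and the triangle inequality,
$$r(-2\ell,2\ell)\ge ck^{-1}Me^{-C_1C_3\eta\Gamma}-k^C\rho .$$
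By (5.1), the last term is negligible if $\eta$ is small. Thus the stated event holds for the shifted potential with probability at least $c_1/2$. We remove the shift by (2.4) and (5.4). ∎

## 6. High-energy asymptotics

### 6.1. The main result

**Theorem 6.1.** *Assume (H0) and either (H1) or (H2). Then $\gamma(k^2)>0$ for every large $k$, and*
$$\lim_{k\to\infty}\frac{\log\gamma(k^2)}{\Gamma(k)}=-1,\qquad\text{where}\quad\Gamma(k)=\inf_{0<\xi\le2k}\frac{2k}{\xi}\log\frac{k^3}{S(\xi)}.$$

**Remarks:**

i) Under (H1), the Theorem says that $\log\gamma(k^2)\sim\log S(2k)$. The Born formula gives the correct exponent.

ii) Under (H2), $w(\xi)\ge c\,\xi^p$ for large $\xi$, with $p=\log_2\theta>1$. Hence $\Gamma(k)=o(w(2k))$, and the Born formula fails even on the logarithmic scale.

iii) Replacing $V$ by $\lambda V$, with $\lambda\ne0$, does not change the asymptotics. Under (H2), the Born formula therefore fails at high energy however weak the disorder is.

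iv) We do not determine the prefactor. We also do not treat borderline densities such as $\exp(-|\xi|\log(1+|\xi|))$, or non-Gaussian potentials such as laser speckle.

v) The Theorem is proven in Section 7.6.

### 6.2. Explicit computation of the rate

For $p>1$, the minimum over $\xi$ of $(t+a\xi^p)/\xi$ is $p(p-1)^{1/p-1}a^{1/p}t^{1-1/p}$. If $S$ has support $[-K,K]$, then $y(t)\sim t/2K$. This gives the following.

**Corollary 6.1.** *Assume (H0). As $k\to\infty$,*
$$-\log\gamma(k^2)\sim\begin{cases}a(2k)^p,&w(\xi)\sim a\xi^p,\ \ 0<p\le1,\\[1mm]2p(p-1)^{1/p-1}a^{1/p}\,k\,(3\log k)^{1-1/p},&w(\xi)\sim a\xi^p,\ \ p>1,\\[1mm](6/K)\,k\log k,&\operatorname{supp}S=[-K,K].\end{cases}$$

The covariance $e^{-x^2/2}$ corresponds to $a=1/2$ and $p=2$, so that $\log\gamma(E)\sim-\sqrt{12E\log E}$.

## 7. Technicalities

### 7.1. Proof of Lemma 2.1

Assume (H1). After a modification on a bounded set and the addition of a constant, the concave function $\tilde w\sim w$ is concave and non-negative on $[0,\infty)$. Then $\tilde w(\xi)/\xi$ is non-increasing, which gives (2.1) and $w(\xi)=O(\xi)$. From (2.1) with $\Lambda=2k$,
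$$(1-\eta)w(2k)\le\Gamma(k)\le w(2k)+3\log k.$$
Finally, $\log k=o(w(2k))$ by (H0).

Assume (H2). Iterating it shows that $w(\xi)/\xi\to\infty$. Testing a fixed small frequency gives $y(t)=O(t)$. Let $t$ be large, and let $\xi$ satisfy
$$t+w(\xi)\le2(1+\eta)\,\xi\,y(t).\tag{7.1}$$
The bounds that follow are uniform in small $\eta$. As $w$ is bounded below, $\xi\ge c$. If $\xi/2$ is below the threshold in (H2), then (7.1) gives $w(\xi)\le Ct$. Otherwise, testing $\xi/2$ gives $\xi\,y(t)\le t+w(\xi)/\theta$. Since $2(1+\eta)<\theta$, we get $w(\xi)\le Ct$ again.

It follows that $\xi=o(t)$, and then $y(t)\to\infty$ by (7.1). For $t=3\log k$ this gives $\xi_*$ and shows that $\Gamma=4ky_k$. For $t=3.2\log k$, using the same $\xi$ as in (7.1), we have
$$y_k\le\frac{t+w(\xi)}{2\xi}\Big(1-\frac{0.2\log k}{t+w(\xi)}\Big)\le(1-c)\,\frac{t+w(\xi)}{2\xi}.$$
Taking the infimum over such $\xi$ gives $y_k\le(1-c)\,y(3.2\log k)$. As $y_k\to\infty$, this yields $c_0$. ∎

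### 7.2. Proof of Lemma 3.2

Let $u=\exp\int_x n$, $v=\exp\int_x m$ and $\varepsilon=ck^{-5}$. Then $u''=(V-k^2)u$ and $v''=(q+\Delta-k^2)v$. From $(|u|^2\operatorname{Im}n)'=|u|^2\operatorname{Im}V$ we get
$$\varepsilon\|u\|_{L^2(J)}^2\le\operatorname{Im}n(x)\le|n(x)-m(x)|+2k.$$
Similarly,
$$(|v|^2\operatorname{Im}m)'\le-\frac\varepsilon2|v|^2\le-\frac\varepsilon{4k}|v|^2\operatorname{Im}m,$$
so that $|v(s)|\le2e^{-\varepsilon(s-x)/8k}$. In particular $|v|\le e^{-ck^4}\le\rho$ on the second half of $J$.

Let $\omega$ be a smooth cutoff with bounded derivatives, equal to $1$ on the first half of $J$ and to $0$ near its right end. By Green's formula,
$$n(x)-m(x)=\int_Ju\,\big[\omega(\Delta-W)v+2\omega'v'+\omega''v\big].$$
The bracket has $L^2$ norm at most $k^C\rho$. Hence
$$|n(x)-m(x)|\le k^C\rho\,\big(|n(x)-m(x)|+2k\big)^{1/2},$$
and the result follows. ∎

### 7.3. Proof of Lemma 4.1

Let
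$$\varphi(z)=c_\ell\,\ell^{-1/2}\Big(\frac{\sin((z-x)/2\ell)}{(z-x)/2\ell}\Big)^2 .$$
Its frequencies lie in $[-1/\ell,1/\ell]$. We normalize it by $\|\varphi\|_S=1$. Since $S$ is bounded above and below near $0$, so is $c_\ell$. Thus $\varphi\ge0$ on $\mathbb R$, $\varphi\ge ck^{-5}$ on $[x-\ell,x+\ell]$, and $|\varphi|\le Ck^{-5}$ for $|\operatorname{Im}z|\le D$. We write $V_0=V_0^\perp+g\varphi$.

*The exceptional event.* The event that $|g|>k^2$, or that $|V_0^\perp|>\delta k^2/4$ somewhere in $R(x)\cup R(b)$, has probability at most $e^{-ck^4}$. By the triangle inequality,
$$|A(a,b)-A(a,x)-A(x,b)|\le2d(x,b).$$
By (3.4) and the Cauchy–Schwarz inequality, this event contributes at most the second error term of the Lemma.

*Analytic continuation.* Fix $V_0^\perp$ with $|V_0^\perp|\le\delta k^2/4$ on $R(x)\cup R(b)$. Let $g$ range over the half-disc $|g|<2k^2$, $\operatorname{Im}g\le0$. Then $m=m(x)$, $m^-=m^-(x)$ and the frame $m_b$ are holomorphic in $g$, and $\operatorname{Im}V\le0$ on the whole real line. Therefore the flux $\operatorname{Im}(\bar uu')$ of any solution of (1.1) is non-increasing.

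Let $n_+$ be the value at $x$ of the solution of (3.2) equal to $m_b$ at $b$. Let $-n_-$ be the value at $x$ of the solution equal to $-ik$ at $a$. By the monotonicity of the flux, $n_\pm$ are finite, holomorphic in $g$, and lie in $\mathbb C_+$. Put
$$z_+=\frac{n_+-m}{n_+-m^-},\qquad z_-=\frac{n_-+m^-}{n_-+m}.$$
Then
$$1-z_+z_-=\frac{(m-m^-)(n_++n_-)}{(n_+-m^-)(n_-+m)}.\tag{7.2}$$
The four factors on the right lie in $\mathbb C_+$. Their principal logarithms define a holomorphic branch $f(g)$ of $\log(1-z_+z_-)$, continuous up to the real axis, with $|\operatorname{Im}f|\le2\pi$.

For real $g$ we have $|z_+|=r(x,b)$, $|z_-|=r(a,x)$ and
$$1-r(a,b)^2=\frac{4\operatorname{Im}n_+\operatorname{Im}n_-}{|n_++n_-|^2}=\frac{(1-|z_+|^2)(1-|z_-|^2)}{|1-z_+z_-|^2}.$$
Hence
$$A(a,b)-A(a,x)-A(x,b)=2\operatorname{Re}f(g).$$

*The contour shift.* On the line $\operatorname{Im}g=-1$, Lemma 3.2 applies on $[x,x+\ell]$ and, after a reflection, on $[x-\ell,x]$. It gives $|n_+-m|+|n_-+m^-|\le k^C\rho$. The four factors in (7.2) then agree up to $k^C\rho$. So $f$ is the principal logarithm of $1-z_+z_-$ there, and $|f|\le k^C\rho^2$.

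On the segments $\operatorname{Re}g=\pm k^2$, $-1\le\operatorname{Im}g<0$, the bound on $\operatorname{Im}f$ implies $|f'(g)|\le C/|\operatorname{Im}g|$. So the integral of $|f|$ over these segments is bounded. Moving the contour to $\operatorname{Im}g=-1$, we obtain
$$\Big|\int_{-k^2}^{k^2}f(g)e^{-g^2/2}\,dg\Big|\le k^C\rho^2+Ce^{-k^4/2}.$$
Averaging over $V_0^\perp$ ends the proof. ∎

### 7.4. Proof of Lemma 5.1

(1) The frame $\tilde m$ of height $D_-$ is defined on all of $[-X,X]$. Let $\tilde\Delta$ be its defect and $v=\exp\int_X\tilde m$. Gronwall's Lemma, applied in both directions to $v''=(q+\tilde\Delta-k^2)v$, gives $c\le|v|\le C$.

By Lemma 3.1, $|m-\tilde m|\le\rho_{D_-}$ at $\pm X$. Integrating $(u'v-uv')'=-\tilde\Delta uv$ over $[-X,X]$ gives $|u'-\tilde mu|\le CX\rho_{D_-}$ at $-X$. Hence
$$|F(q)|\le CX\rho_{D_-}\le k^Ce^{-(1-\delta)(1-\eta)\Gamma/2}\le M.$$

(2) Let $f_\pm$ solve $f''=(h-k^2)f$, with $e^{-ikx}f_\pm(x)\to1$ as $x\to\pm\infty$. The function $\psi=e^{-ikz}f_+$ solves the Volterra equation
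$$\psi(z)=1+\int_0^\infty\frac{e^{2iks}-1}{2ik}\,(h\psi)(z+s)\,ds.\tag{7.3}$$
By the bounds following (5.3), $\psi=1+o(1)$ and $\psi'=o(1)$ for $\operatorname{Re}z\ge X$, $0\le\operatorname{Im}z\le D$. So Lemma 3.1 gives $|f_+'/f_+-m|\le\rho$ at $X$. The same holds for $f_-$ at $-X$. By Gronwall's Lemma,
$$|F(h)|=(1+o(1))\,|\mathcal W|+O(\rho),\qquad\mathcal W=f_-f_+'-f_-'f_+.\tag{7.4}$$
Evaluating the Wronskian at $-\infty$ and using $(e^{2ikx}\psi')'=e^{2ikx}h\psi$, we find
$$\mathcal W=-\int_{\mathbb R}e^{2ikx}h\psi\,dx.$$

Let $\psi=\sum_{j\ge0}\psi_j$, with $\psi_0=1$, be the uniformly convergent series obtained by iterating (7.3) on $\mathbb R$. Each $h\psi_{j-1}$ is a Schwartz function, which we write as $\int\beta_j(s)e^{-isx}\,ds$. Thus $\beta_1=\alpha\chi$ and
$$-\mathcal W=2\pi\sum_{j\ge1}\beta_j(2k).$$

For a Schwartz function $f$, the Fourier transform of $x\mapsto\int_x^\infty f$ has the same support as that of $f$. By (7.3) and induction, the frequencies $s$ of $\psi_j$ lie in $[j\xi_*/2,j\xi_*]$. Since $\psi_j''+2ik\psi_j'=h\psi_{j-1}$, the transform of $\psi_j$ equals $\beta_j(s)/(s(2k-s))$ on $(0,2k)$. Only this range contributes to $\beta_{j+1}(s)$ for $s\le2k$. Therefore
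$$\beta_{j+1}=\alpha\,\chi*\frac{\beta_j}{s(2k-s)}\qquad\text{on }(-\infty,2k].$$
As $0<s(2k-s)\le k^2$ on $(0,2k)$, induction gives
$$\beta_j\ge k^2(\alpha/k^2)^j\,\chi^{*j}\ge0\qquad\text{on }(-\infty,2k].$$

We keep the term $j=n_*$. The probability density $\chi^{*n_*}$ is supported in an interval of length at most $k$. By positive definiteness it is maximal at its center $2k$, so $\chi^{*n_*}(2k)\ge1/k$. By (2.2),
$$|\mathcal W|\ge\Big(\frac{S(\xi_*)}{k^3}\Big)^{n_*/2}\ge e^{-(1+\eta)n_*\xi_*y_k}\ge k^{-C}\exp\Big(-\frac{1+\eta}{1-\eta}\,\frac\Gamma2\Big).$$
Together with (7.4) and (5.1), this proves (2). ∎

### 7.5. Proof of Lemma 5.2

*Reduction to finitely many variables.* Cover $Q$ by at most $k$ discs of radius $1/8$ with centers in $Q$. Let $V_1$ be the conditional expectation of $V$ given its Taylor coefficients of order less than $k^3$ at these centers, and let $V_2=V-V_1$. Then
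$$V_1=\sum_{j=1}^Ng_je_j,\qquad1\le N\le k^5,$$
with independent standard normal $g_j$ and deterministic entire functions $e_j$. The function $V_2$ vanishes to order at least $k^3$ at each center.

The variances of $V_1$ and $V_2$ do not exceed that of $V$. By (2.3) and Lemma 2.2, with probability tending to one, both functions are bounded by $k^{1.7}$ within distance $1/4$ of $Q$, and by $k^{0.1}$ on $[-X,X]$. By the Schwarz Lemma, this implies
$$\|V_1\|_*\le\delta^{-1}k^{-0.3},\qquad\|V_2\|_*\le e^{-k^3/2}.\tag{7.5}$$

Let $\tau=(N^{-1}\sum g_j^2)^{1/2}$ and $Y=V_1/\tau$. Then $\tau$ and $Y$ are independent. The density of $\tau$ is $O(\sqrt N)$, hence at most $k^3$, and $\mathbb P(1/2\le\tau\le2)\ge c_2$ uniformly in $N$. By independence and (7.5), $\|Y\|_*\le2\delta^{-1}k^{-0.3}$ with probability tending to one. We fix such a $Y$.

*One complex variable.* The function $f(t)=F(h^*+tY)/M$ is holomorphic and bounded by $1$ for $|t|\le k^{1/4}$, and $|f(0)|\ge e^{-B}$. By Jensen's formula it has at most $5B/\log k$ zeros $t_j$ in the disc $|t|<4$.

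Divide $f$ by the corresponding Blaschke product for this disc, and apply Harnack's inequality to the logarithm of the modulus of the quotient. We get
$$-\log|f(t)|\le3B+\sum_j\log\frac6{|t-t_j|},\qquad|t|\le2.$$
By the bound on the density of $\tau$, each term of the sum has expectation at most $C_4\log k$ on $\{\tau\le2\}$. The two factors $\log k$ cancel, so
$$\mathbb E\big[-\log|f(\tau)|\,;\ \tau\le2\big]\le(3+5C_4)B.$$
By Markov's inequality, $|F(h^*+V_1)|\ge Me^{-C_5B}$ with conditional probability at least $c_2/2$.

Finally, under (7.5), the Schwarz Lemma along the direction $V_2$ gives
$$|F(h^*+V)-F(h^*+V_1)|\le CMe^{-k^3/2}.$$
This is negligible since $B\le k^2$. ∎

### 7.6. Proof of Theorem 6.1

In each case we bound $\log\gamma(k^2)$ from both sides by $-(1+O(\eta))\Gamma$, with constants independent of $\eta$. Letting $\eta\to0$ then gives the Theorem.

**Lower bound under (H2).** Use the parameters of Section 5, and (4.2) with $L=4\ell$. By stationarity, Proposition 5.1 and (5.1),
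$$8\ell\,\gamma(k^2)\ge e^{-Ck}e^{-(1+C_2\eta)\Gamma}-k^Ce^{-(1+c_0/2)\Gamma}.$$
Since $y_k\to\infty$, we have $k=o(\Gamma)$. For small $\eta$ the first term dominates, and the lower bound follows.

**Upper bound under (H2).** Take $\kappa=\infty$, $D=(1-\eta)y_k$ and $\rho=\rho_D$. For large $k$,
$$D+1/k\le(1-\eta/2)(y_k-\tfrac12).$$
By (2.3) and Hölder's inequality, the variance of $U$ up to this height is at most $Ck^{3-3\eta/2}$. Lemma 2.2 gives $\pi_0\le\exp(-k^{1+\eta})\le e^{-2\Gamma}$. By (4.1),
$$\gamma(k^2)\le k^Ce^{-(1-\delta)(1-\eta)\Gamma}.$$

**Upper bound under (H1).** Write $w_k=w(2k)\sim\Gamma$, and take
$$\kappa=2(1-\eta)k,\qquad D=(1-\eta)w_k/4k,\qquad\rho^2=e^{-(1-4\eta)w_k}.$$
Then (3.6) holds. By (2.1) with $\Lambda=2k$, the variance of $U$ up to height $D+1/k$ is at most $Ck$. Also,
$$\sigma^2:=\mathbb E\,W(0)^2\le S(\kappa)^{1-\eta}\int S^\eta\le Ce^{-(1-3\eta)w_k}.$$
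By Jensen's inequality,
$$\mathbb E\exp\Big(\frac1{8\ell\sigma^2}\int_{-\ell}^{\ell}W^2\Big)\le\sqrt2 .$$
The ratio $\rho^2/\sigma^2$ exceeds every power of $k$. With Lemma 2.2, this gives $\pi_0\le e^{-k^2}$. Since $w_k=O(k)$, (4.1) yields
$$\gamma(k^2)\le k^Ce^{-(1-4\eta)w_k}.$$

**Lower bound under (H1).** Keep these parameters, and let $L$ be the least multiple of $\ell$ exceeding $e^{8\eta w_k}$. With probability tending to one, all the points of $\ell\mathbb Z\cap[0,L]$ are quiet and satisfy the condition on $V_0$. On this event $m$ is defined on $[0,L]$, and $\int_0^L|\Delta-W|\le2L\rho$.

Let $n$ solve (3.2) with $n(L)=m(L)$, and put $u=\exp\int_0n$ and $v=\exp\int_0m$. By (3.3), $|n-m|\le CL\rho$ on $[0,L]$, so that $u=v\,(1+O(L^2\rho))$. The identity $(|v|^2\operatorname{Im}m)'=|v|^2\operatorname{Im}\Delta$ gives $1/2\le|v|^2\le2$. Integrating $((n-m)uv)'=(W-\Delta)uv$, we get
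$$n(0)-m(0)=\int_0^L\Delta v^2-Z+O(L^3\rho^2),\qquad Z=\int_0^LWv^2.\tag{7.6}$$

We now condition on $V_0$ and $U$, assuming only that they satisfy their part of the above event. They determine $v$ and $\Delta$. Then $Z$ is a centered complex Gaussian variable, with
$$\mathbb E|Z|^2=\int_{|\xi|>\kappa}S(\xi)|\Phi(\xi)|^2\,d\xi,\qquad\Phi(\xi)=\int_0^Lv^2e^{-i\xi x}\,dx.$$
By Plancherel's formula, $\int|\Phi|^2\ge\pi L/2$. Moreover,
$$i(\xi-2k)\Phi(\xi)=2\int_0^L(m-ik)\,v^2e^{-i\xi x}\,dx-\big[v^2e^{-i\xi x}\big]_0^L .$$
Since $|m-ik|\le\eta^2k$, the region $|\xi-2k|\ge2\eta k$ contributes at most $16\pi\eta^2L+o(1)$ to $\int|\Phi|^2$. Using the monotonicity of $S$, and (2.1) with $\Lambda=2(1+\eta)k$, we obtain
$$\mathbb E|Z|^2\ge L\,S\big(2(1+\eta)k\big)\ge s^2,\qquad s^2:=Le^{-(1+3\eta)w_k}.$$

The real or the imaginary part of $Z$ thus has variance at least $s^2/2$. So, with conditional probability at least $1/2$, $Z$ is at distance at least $s/3$ from $\int\Delta v^2$. The remainder in (7.6) is $O(e^{-(1-28\eta)w_k})=o(s)$. Consequently, with probability at least $1/3$, the points $0$ and $L$ are quiet and $A(0,L)\ge cs^2/k^2$.

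Since $s^2\ge e^{\eta w_k}\rho^2$, the error term in (4.2) is negligible. We conclude that
$$\gamma(k^2)\ge ck^{-2}e^{-(1+3\eta)w_k}.$$
This ends the proof of Theorem 6.1. ∎
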